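# Fine fluctuations of monotone functionals on the Poisson space: sparse clusters and infinite divisibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study square-integrable Poisson functionals that are monotone under the insertion of a point. No condition is placed on their kernels, their locality or their higher moments. Suppose that the chaoses of order less than $q$ are asymptotically negligible. We prove that the functional is then asymptotically independent of every polynomial of degree less than $q$. Its $q$th chaos is close to the weighted edge count of a geometric hypergraph with vanishing codegrees. The sum of its chaoses of orders $q,\dots,2q-1$ has only infinitely divisible limits, and the range of orders is optimal. We deduce necessary and sufficient conditions for Gaussian fluctuations, and show that sparse stationary random graphs are a universal model for increasing stationary statistics led by the second chaos.

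## 1 Introduction

The subject of this paper is the effect of monotonicity on the Wiener–Itô expansion of a Poisson functional.

Lachièze-Rey and Peccati [12] proved a fourth moment theorem for finite sums of multiple integrals with nonnegative kernels, and applied it to edge counts in stationary geometric graphs. In their model, the second chaos dominates only when the mean degree vanishes, and the nondegenerate limits are then Gaussian or Poisson. A general double integral has many other limits, even when its kernel is nonnegative. We show that these features of edge counts follow from monotonicity alone, and that they have counterparts in every order.

Our main results are as follows.

- Theorem 3.4 is a covariance inequality between a monotone functional and an *arbitrary* polynomial. It shows that a monotone functional which is asymptotically uncorrelated with the polynomials of degree at most $m$ is asymptotically independent of them.

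- Theorem 3.5 identifies the first non-negligible chaos of a monotone functional: it is close to a weighted count of sparse clusters. The weights are nonnegative when the functional is increasing. The theorem also bounds the Wasserstein distance from this chaos to an explicit infinitely divisible law.

- Theorem 3.7 shows that, if the leading order is $q$, the chaoses of orders $q,\dots,2q-1$ together have only infinitely divisible limits. This fails once order $2q$ is included. Theorem 3.8 derives criteria for Gaussian fluctuations, two of which require no moment beyond the second.

Inside a single chaos, the sign condition of [12] was removed by Döbler and Peccati [6]; see also [7, 21]. These results assume a finite fourth moment and concern a prescribed limit. For general sums of chaoses, the fourth moment criterion already fails on Gaussian spaces [2]. Our approach is different: we use monotonicity to restrict the possible limits.

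The closest precedents come from Boolean analysis. On the uniform cube, Talagrand [20] and Benjamini, Kalai and Schramm [3] showed that the first Fourier level of a monotone Boolean function controls every fixed level. Keller and Kindler [11] extended this to moderately biased measures. For strongly biased measures it is false [16], and on the Poisson space the leading chaos can have any order. Noise sensitivity on that space has been studied through stopping sets in [14].

Several ingredients of our proofs have earlier origins. Norms of sections of a kernel appear in the moment inequalities of [9] and in global hypercontractivity [10]. Sparse families of influential sets appear in Bourgain's appendix to [8] and in [5]. The passage from small covariances to independence follows Newman [17], who requires both variables to be monotone.

### 1.1 Poisson measures

Let $\eta$ be a Poisson measure on a Borel space $Z$, with $\sigma$-finite non-atomic control $\mu$. For $F=F(\eta)\in L^2(P)$, put $D_xF=F(\eta+\delta_x)-F(\eta)$, and let $J_nF$ be the projection of $F$ on the $n$th chaos. A *polynomial of degree at most $m$* is an element of the sum of the chaoses of orders $0,\dots,m$. We write $\|\cdot\|$ for $L^2$ norms, $d_W$ for the Wasserstein distance, and
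$$\sigma=\sigma(F)=\sqrt{\operatorname{Var}F},\qquad a_m=a_m(F)=\|J_1F+\dots+J_mF\|,\qquad a_0=0 .$$

**Definition 1.1.** The functional $F$ is *monotone* if there is a measurable $s:Z\to\{-1,1\}$ such that $s(x)D_xF\ge0$, $P\otimes\mu$-almost everywhere. It is *increasing* if one can take $s=1$.

Increasing functionals include $U$-statistics with nonnegative kernels, covered volumes, and the matching and chromatic numbers of geometric graphs. Crossing events in Voronoi percolation are monotone, with $s$ given by the colour.

**Definition 1.2.** A sequence $(F_n)$ with $\operatorname{Var}F_n\le1$ has *rank at least $q$* if $a_{q-1}(F_n)\to0$. The space $(Z,\mu)$ may depend on $n$.

A sequence with rank at least $q$ for every $q$ is called *noise sensitive*. Every other sequence has a first order $q$ for which $\|J_qF_n\|$ does not tend to zero.

**Problem 1.3.** Describe the leading chaoses of a monotone sequence and their possible limit laws. Decide when the limit is Gaussian.

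### 1.2 Random graphs

**Definition 1.4.** A symmetric measurable set $H\subset Z^q$ is *$\varepsilon$-sparse* if
$$\mu^{q-j}\{z:(y,z)\in H\}\le\varepsilon\qquad\text{for all }1\le j<q,\ y\in Z^j .$$
Let $\mu^q(H)<\infty$, and let $w\in L^2(\mu^q)$ be symmetric and vanish outside $H$. The $q$-point subsets of $\eta$ that lie in $H$ are called *clusters*, and
$$S(w)=\frac1{q!}\sum_{z\in\eta^q_{\ne}}w(z)$$
is a *cluster count* of order $q$.

For $q=2$, the clusters are the edges of the geometric graph with connection set $H$. Sparsity then means that all expected degrees are at most $\varepsilon$.

Section 2 collects preliminaries, Section 3 addresses Problem 1.3, and Section 4 treats random graphs and optimality. Constants $C$ depend only on the integers $k,m,q$ in the statement at hand.

## 2 Preparation

### 2.1 Multiple integrals and chaos

The facts recalled here are in [15, Chapters 4, 12 and 18]. For $z\in Z^n$ and $A\subset[n]=\{1,\dots,n\}$, let $z_A$ be the corresponding subtuple, and put $\delta_z=\sum_i\delta_{z_i}$. The kernels $f_n(z)=E[D^n_zF]$ of $F\in L^2(P)$ satisfy
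$$J_nF=\frac{I_n(f_n)}{n!},\qquad E[F\,I_n(h)]=\langle f_n,h\rangle\quad(h\in L^2(\mu^n)).\tag{2.1}$$
We use versions of the kernels that are symmetric and finite everywhere. We also need the identity
$$F(\eta+\delta_z)=\sum_{A\subset[n]}D^{|A|}_{z_A}F\tag{2.2}$$
and the Mecke formula
$$E\sum_{z\in\eta^n_{\neq}}\Phi(z,\eta)=\int E\,\Phi(z,\eta+\delta_z)\,\mu^n(dz),\qquad\Phi\ge0 .$$

Call $u:Z^n\to\mathbb R$ *tame* if $\|u(z_A,\cdot)\|\le1$ for every $A\subset[n]$ and every $z_A$. For $A=[n]$ this means $|u|\le1$.

**Lemma 2.1.** *Let $n,l\le k$, and let $u$ be tame and supported in $B^n$, where $\mu(B)<\infty$. There is $C_1=C_1(k)$ such that, for all $w\in Z^l$ and all even $p\ge2$,*
$$\|I_n(u)(\eta+\delta_w)\|_{L^p}\le C_1p^k .$$

*Proof.* Symmetrization preserves tameness, so assume that $u$ is symmetric. The integral $I_n(u)$ is defined pathwise, and $D_xI_n(u)=nI_{n-1}(u(x,\cdot))$, where $u(x,\cdot)$ is tame. By (2.2), it suffices to prove $\|I_n(u)\|_{L^p}\le(np)^n$ for $n\geq1$.

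By the diagram formula [15, Theorem 12.7], $E[I_n(u)^p]$ is a sum of at most $(np)^{np}$ integrals. Each integrand is a product of $p$ copies of $u$, which we call rows. Each variable occurs in at least two rows, and at most once in any row. We show that each integral has modulus at most one.

Call a variable *new* in the first two rows containing it, and *old* in later rows. Order the variables according to the second row containing them. In every row, the old variables then precede the new ones.

Bound the rows without new variables by one, and integrate the variables from last to first. When all the new variables of a row have been integrated, its factor is the norm of a section of $u$, and we bound it by one. Each variable, when its turn comes, therefore occurs in exactly two remaining factors. The Cauchy–Schwarz inequality replaces these by their $L^2$ norms in that variable. At the end, every factor has been bounded by one. ∎

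### 2.2 The Malliavin formalism

Let $P_t$ be the Ornstein–Uhlenbeck semigroup. It preserves positivity and acts as $e^{-nt}$ on the $n$th chaos. Let $\mathsf L^{-1}$ be the pseudo-inverse of its generator. For $F,F'\in L^2(P)$ with $DF'\in L^2(P\otimes\mu)$, one has [13]
$$\operatorname{Cov}(F,F')=\int E[-D_x\mathsf L^{-1}F\cdot D_xF']\,\mu(dx),\qquad -D_x\mathsf L^{-1}F=\int_0^\infty e^{-t}P_tD_xF\,dt .\tag{2.3}$$
If $F$ is monotone, it follows that
$$G_x:=-s(x)D_x\mathsf L^{-1}F=s(x)\sum_{n\ge1}\frac{I_{n-1}(f_n(x,\cdot))}{n!}\ \ge\ 0.\tag{2.4}$$
Writing $J_{<m}=J_0+\dots+J_{m-1}$, the isometry gives
$$\int\|G_x\|^2\mu(dx)\le\sigma^2,\qquad\int\|J_{<m}G_x\|^2\mu(dx)\le a_m^2 .\tag{2.5}$$
Moreover $E|D_xF|=|f_1(x)|$, so $a_1>0$ unless $F$ is constant. We exclude constant functionals from now on.

### 2.3 $U$-statistics

For $w\in L^2(\mu^q)$, let $X(w)$ be the compensated integral of $w$ against a Poisson measure on $Z^q$ with control $\nu=\mu^q/q!$. It is infinitely divisible, with
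$$\log E\,e^{iuX(w)}=\int(e^{iuw}-1-iuw)\,d\nu .$$
The next lemma is an overlap estimate of a classical kind; compare [1, 19].

**Lemma 2.2.** *If $S=S(w)$ is a cluster count of order $q$ with $\varepsilon$-sparse support, then*
$$\|S-ES-I_q(w)/q!\|+d_W(S-ES,X(w))\le C\sqrt\varepsilon\,\|w\| .$$

*Proof.* By the Cauchy–Schwarz inequality,
$$\int\Big(\int|w(y,z)|\,\mu^{q-j}(dz)\Big)^2\mu^j(dy)\le\varepsilon\|w\|^2,\qquad1\le j<q.\tag{2.6}$$
The $j$th kernel of $S$ is $\int w(\cdot,z)\mu^{q-j}(dz)/(q-j)!$, see [18]. This proves the bound on the first term.

For $t\in[0,1]$, retain each cluster independently with probability $t$. To the total retained weight add an independent compound Poisson variable, with jumps $w(z)$ at intensity $(1-t)\nu(dz)$. Subtract $ES$, and call the result $Y_t$. Then $Y_1=S-ES$, and $Y_0$ has the law of $X(w)$.

Let $h',h''$ be bounded, and put $\nabla_bh=h(\cdot+b)-h$. Differentiating in $t$ and applying the Mecke formula gives
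$$\frac d{dt}Eh(Y_t)=\int E\big[\nabla_{w(z)}h(Y_t+R_z)-\nabla_{w(z)}h(Y_t)\big]\,\nu(dz).$$
Here $R_z$ is the retained weight of the clusters of $\eta+\delta_z$ that use some, but not all, of the points of $z$. Since
$$E|R_z|\le\sum_{\emptyset\ne A\subsetneq[q]}\int|w(z_A,y)|\,\mu^{q-|A|}(dy),$$
(2.6) bounds the derivative by $C\varepsilon\|w\|^2\|h''\|_\infty$.

Convolving a 1-Lipschitz function with a centred Gaussian law of variance $\theta^2$ changes it by at most $\theta$, and makes its second derivative at most $1/\theta$ in modulus. Take $\theta=\sqrt\varepsilon\|w\|$. ∎

## 3 Limit theorems for monotone functionals

### 3.1 Framework

Our main tool bounds the modulus of a multiple integral by a nonnegative polynomial. The degree of this polynomial is determined by the sizes of the sections of the kernel. We write $T\subset z$ when $T$ is a subtuple of $z$.

**Definition 3.1.** A *gauge of order $k$* is a symmetric measurable function $\gamma:\bigcup_{j=0}^kZ^j\to[0,\infty]$ such that $\gamma(\emptyset)<\infty$ and
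$$\int\gamma(T,y)^2\mu(dy)\le\gamma(T)^2\qquad(|T|<k).$$
For $K\geq1$, a tuple $T$ is a *$K$-record* if $0<\gamma(T)<\infty$ and $\gamma(T)\ge K\gamma(T')$ for all $T'\subsetneq T$.

The basic example is the *section gauge* $\gamma(T)=\|f(T,\cdot)\|$ of a symmetric kernel $f$. If $\gamma$ is a gauge of order $k$, then $\gamma_x=\gamma(x,\cdot)$ is a gauge of order $k-1$ for almost every $x$.

**Proposition 3.2.** *Let $\gamma$ be a gauge of order $k$. Let $\mathcal R$ be a symmetric measurable family of $K$-records, each with at most $m\le k$ points. There is a polynomial $V\ge0$ of degree at most $m$ such that*
$$\|V\|\le C\gamma(\emptyset),\qquad\Big\|V-\sum_{j\le m}I_j(\gamma\mathbf 1_{\mathcal R})\Big\|\le\frac{C\gamma(\emptyset)}K,\tag{3.1}$$
*and with the following property. Let $n\le k$, $L\ge1$, and let $|h|\le\gamma$ on $Z^n$. Assume that almost every $z$ with $h(z)\ne0$ contains some $T\in\mathcal R$ such that $\gamma(T')\le L\gamma(T)$ for all $T'\subset z$. Then, for every even $p\ge2$,*
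$$\big\|\big(|I_n(h)|-CLp^kV\big)_+\big\|\le CLp^ke^{-p}\gamma(\emptyset).\tag{3.2}$$

*Proof.* **Step 1: construction of $V$.** For $i\le j\le m$ and $t\in Z^i$, put
$$v_{j,i}(t)=\int(\gamma\mathbf 1_{\mathcal R})(t,t')\,\mu^{j-i}(dt').$$
If $i<j$, the record property gives $\gamma(t,t')\le\gamma(t,t')^2/(K\gamma(t))$ on $\mathcal R$. Hence $v_{j,i}\le\gamma/K$; when $\gamma(t)=0$, both sides vanish. Thus
$$\|v_{j,j}\|\le\gamma(\emptyset),\qquad\|v_{j,i}\|\le\gamma(\emptyset)/K\quad(i<j).\tag{3.3}$$
Define
$$V_j=\sum_{B\subset[j]}\sum_{A\subset B}I_{|A|}(v_{j,|A|}),\qquad V=\sum_{j\le m}V_j .$$
Then (3.1) holds. By (2.1) and (2.2), every bounded functional $g$ satisfies
$$E[gV_j]=\sum_{B\subset[j]}\int_{\mathcal R\cap Z^j}\gamma(y)\,E\,g(\eta+\delta_{y_B})\,\mu^j(dy).\tag{3.4}$$
In particular, $V_j\ge0$.

**Step 2: decomposition of $h$.** Inequality (3.2) passes to $L^2$ limits. We may therefore assume that $h$ is bounded and supported in the $n$th power of a set of finite measure.

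Write $h=\sum_{A\subset[n]}h_A$, with disjoint supports, so that $T=z_A$ satisfies the hypothesis whenever $h_A(z)\ne0$. Fix $A$, and relabel the coordinates so that $A=[j]$. For $y\in\mathcal R\cap Z^j$, put
$$u_y=\frac{h_A(y,\cdot)}{L\gamma(y)},\qquad U_y=I_{n-j}(u_y).$$
A section $h_A(y,t,\cdot)$ has norm at most $\gamma(y,t)$, and it vanishes unless $\gamma(y,t)\le L\gamma(y)$. So $u_y$ is tame.

Put $b=e^2C_1p^k$ and $e_y=|U_y|\mathbf 1_{\{|U_y|>b\}}$. For every tuple $w$ of at most $k$ points, Lemma 2.1 gives
$$E\,e_y(\eta+\delta_w)^2\le\frac{(C_1p^k)^p}{b^{p-2}}=b^2e^{-2p}.\tag{3.5}$$

**Step 3: duality.** Let $g\ge0$ be bounded, and put $\xi=g\operatorname{sgn}I_n(h_A)$. Applying (2.1) first to $\xi$ and then to $D^j_y\xi$ gives
$$E[g|I_n(h_A)|]=L\int_{\mathcal R\cap Z^j}\gamma(y)\,E[D^j_y\xi\cdot U_y]\,\mu^j(dy).$$
Now $|D^j_y\xi|\le\sum_{B\subset[j]}g(\eta+\delta_{y_B})$ and $|U_y|\le b+e_y$. By (3.4) and the Mecke formula, the right-hand side is at most $L\,E[g(bV_j+\sum_BW_B)]$, where
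$$W_B=\sum_{y_B\in\eta^{|B|}_{\neq}}\int(\gamma\mathbf 1_{\mathcal R})(y)\,e_y(\eta-\delta_{y_B})\,\mu^{j-|B|}(dy_{[j]\setminus B}).$$
Since $g$ is arbitrary, $|I_n(h_A)|\le L(bV_j+\sum_BW_B)$ almost surely.

Expand $EW_B^2$ according to the points shared by the two tuples, and apply the Mecke formula. Each resulting integrand contains an expectation
$$E[e_y(\eta+\delta_w)\,e_{y'}(\eta+\delta_{w'})],$$
which is at most $b^2e^{-2p}$ by (3.5). If $i$ points are shared, the remaining integral is $\|v_{j,i}\|^2$. By (3.3), $\|W_B\|\le Cbe^{-p}\gamma(\emptyset)$. Summing over $A$ proves (3.2). ∎

**Lemma 3.3.** *Let $F$ be monotone and $\gamma$ a gauge of order $k$. Let $m\ge1$, $1\le n\le k$ and $L\geq1$. Suppose that $|h|\le\gamma$ on $Z^n$ and that, whenever $h(x,z)\ne0$,*
$$\max_{T\subset z}\gamma(x,T)\le L\max_{T\subset z,\ |T|<m}\gamma(x,T).$$
*Then*
$$\int E\big[G_x\,|I_{n-1}(h(x,\cdot))|\big]\,\mu(dx)\le CL\,\gamma(\emptyset)\,a_m\log^{k-1}(e\sigma/a_m).\tag{3.6}$$
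*If $h=f_n\mathbf 1_B$ for a measurable set $B$, the same bound holds for $\|h\|^2$.*

*Proof.* Apply Proposition 3.2 to $\gamma_x$, taking for $\mathcal R$ the 1-records with fewer than $m$ points. For almost every $(x,z)$ with $h(x,z)\neq0$, a maximizer on the right of the hypothesis is such a record. Since $G_x\ge0$, the integrand in (3.6) is at most
$$CLp^{k-1}\gamma(x)\big(\|J_{<m}G_x\|+e^{-p}\|G_x\|\big).$$
Integrate, using the Cauchy–Schwarz inequality and (2.5). Taking $p$ to be the least even integer above $\log(e\sigma/a_m)$ gives (3.6).

Finally, (2.4) gives
$$\int E[s(x)G_xI_{n-1}(h(x,\cdot))]\,\mu(dx)=\langle f_n,h\rangle/n ,$$
which proves the last assertion. ∎

### 3.2 A general bound

**Theorem 3.4.** *Let $F$ be monotone, and let $Q$ be any polynomial of degree at most $m$, where $m\ge1$. For all 1-Lipschitz functions $\varphi,\psi$,*
$$|\operatorname{Cov}(\varphi(F),\psi(Q))|\le C\,\sigma(Q)\,a_m\log^{m-1}(e\sigma/a_m).$$
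*In particular, let $(F_n)$ be monotone of rank at least $q$, and let $Q_n$ be vectors of polynomials of degree less than $q$, with fixed dimension and bounded variances. Then, for all $u,v$,*
$$E\,e^{iuF_n+i\langle v,Q_n\rangle}-E\,e^{iuF_n}\,E\,e^{i\langle v,Q_n\rangle}\longrightarrow0 .$$

*Proof.* Both $F+\varphi(F)$ and $F-\varphi(F)$ are monotone with the same function $s$ as $F$. By (2.4), $|D_x\mathsf L^{-1}\varphi(F)|\le G_x$. If $h_1,\dots,h_m$ are the kernels of $Q$, then
$$|D_x\psi(Q)|\le|D_xQ|\le\sum_{n\le m}|I_{n-1}(h_n(x,\cdot))| .$$
Insert these bounds in (2.3). Apply Lemma 3.3 to each $h_n$, with its section gauge, $k=n$ and $L=1$. The hypothesis of the lemma holds because $n-1<m$.

For the last assertion, use sines and cosines as test functions. ∎

### 3.3 The leading chaos

**Theorem 3.5.** *Let $F$ be monotone, let $q\ge2$, and put*
$$\Delta=\frac{a_{q-1}}\sigma\log^{q-1}\frac{e\sigma}{a_{q-1}} .$$

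1. *For every $\varepsilon\in(0,1]$, there is an $\varepsilon$-sparse set $H\subset Z^q$ of finite measure such that $s(z_i)f_q(z)>0$ for all $z\in H$ and all $i$, and*
$$\|f_q\mathbf 1_{H^c}\|\le C\sigma\Delta/\sqrt\varepsilon .$$
2. *For $\varepsilon=\min(1,\Delta)$, the cluster count $S=S(f_q\mathbf 1_H)$ satisfies*
$$\|J_qF-(S-ES)\|\le C\sigma\sqrt\Delta .$$
3. *One has $d_W(J_qF,X(f_q))\le C\sigma\sqrt\Delta$.*

For $q=1$, the variable $J_1F$ has exactly the law of $X(f_1)$.

*Proof.* Write $f=f_q$. Let $\theta(\varepsilon)$ be the infimum of $\|f\mathbf 1_{H^c}\|$ over all $\varepsilon$-sparse sets $H$.

Fix such a set $H$. Let $\gamma$ be the section gauge of $f'=f\mathbf 1_{H^c}$, put $K=\varepsilon^{-1/2}$, and define
$$H'=\{z:|f'(z)|>K\gamma(z_A)\text{ for all }\emptyset\ne A\subsetneq[q]\}.$$
By Markov's inequality, $H'$ is $\varepsilon$-sparse. Hence $H\cup H'$ is $2\varepsilon$-sparse.

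The complement of $H'$ is covered by the $q$ sets
$$B_i=\Big\{z:|f'(z)|\le K\max_{i\in A\subsetneq[q]}\gamma(z_A)\Big\}.$$
Lemma 3.3 applies to $h=f'\mathbf 1_{B_1}$, with $n=k=q$, $m=q-1$ and $L=K$. By symmetry,
$$\|f\mathbf 1_{(H\cup H')^c}\|^2\le C\varepsilon^{-1/2}\sigma\Delta\,\|f\mathbf 1_{H^c}\|.$$
Thus $t(\varepsilon)=\sqrt\varepsilon\,\theta(\varepsilon)$ satisfies $t(2\varepsilon)^2\le C\sigma\Delta\,t(\varepsilon)$. The supremum $t^*$ of $t$ over $(0,1]$ is finite and satisfies $(t^*)^2\le C\sigma\Delta\,t^*$. Therefore $t^*\le C\sigma\Delta$, which gives an $\varepsilon$-sparse set $H$ with the required norm bound.

It remains to control the signs. By (2.2), monotonicity and the Mecke formula, for almost every $z$ and every $i$,
$$s(z_i)\sum_{i\in A\subset[q]}f_{|A|}(z_A)=s(z_i)\,E\big[(D_{z_i}F)(\eta+\delta_{z_{[q]\setminus\{i\}}})\big]\ge0 .$$
Where $s(z_i)f(z)\le0$, we therefore have
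$$|f(z)|\le\sum_{i\in A\subsetneq[q]}|f_{|A|}(z_A)| .$$
By sparsity, the right-hand side has norm at most $C\sqrt\varepsilon\,a_{q-1}$ in $L^2(H)$. Remove from $H$ all tuples with a wrong sign for some $i$. Then intersect $H$ with $B^q$, for a sufficiently large set $B$ of finite measure. This proves Point 1.

Points 2 and 3 follow from Point 1, Lemma 2.2 and the isometry $\|X(f)-X(w)\|^2=\|f-w\|^2/q!$. ∎

The following consequence is a Poisson counterpart of the test by weighted majorities in [3].

**Corollary 3.6.** *Let $F_n$ be increasing, with $\operatorname{Var}F_n\le1$. Then $(F_n)$ has rank at least $q$ if and only if $\operatorname{Cov}(F_n,S_n)\to0$ for all cluster counts $S_n$ of order less than $q$ with nonnegative weights, 1-sparse supports and bounded variances.*

*Proof.* Necessity is clear. Conversely, let $j<q$ be the first order for which $\|J_jF_n\|$ does not tend to zero. If $j\ge2$, Theorem 3.5(2) provides cluster counts with $\operatorname{Cov}(F_n,S_n)=\|J_jF_n\|^2+o(1)$. If $j=1$, restrict the nonnegative first kernel to a large set of finite measure. ∎

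### 3.4 Infinite divisibility

The chaoses above the leading one need not have nonnegative kernels or sparse supports. Nevertheless, infinite divisibility persists up to order $2q-1$.

**Theorem 3.7.** *Let $(F_n)$ be monotone of rank at least $q$. Every subsequential limit in law of*
$$Y_n=J_qF_n+J_{q+1}F_n+\dots+J_{2q-1}F_n$$
*is infinitely divisible. In particular, if these chaoses carry asymptotically all the variance of $F_n$, then $F_n-EF_n$ has only infinitely divisible limits.*

*Proof.* We may assume $q\ge2$, and we drop the index $n$. The plan is to attach a canonical core to most tuples, and then to split $Y$ into many nearly independent parts according to the core.

Since $\mu$ has no atoms, we identify tuples with finite sets. Define a measure and a gauge of order $2q-1$ by
$$\mathfrak m=\sum_{m=q}^{2q-1}\frac{f_m^2\,\mu^m}{m!},\qquad\gamma(T)^2=\sum_{m=\max(q,|T|)}^{2q-1}\|f_m(T,\cdot)\|^2 .$$
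The total mass of $\mathfrak m$ is $\operatorname{Var}Y\le1$, and $\gamma(\emptyset)\le C$. For $\mathfrak m$-almost every $S$, the function $\gamma$ is positive and finite on all subsets of $S$.

Fix $\theta\in(0,1/3)$, and put $M=\lceil1/\theta\rceil$. Choose numbers $1/\theta=L_1<\dots<L_{M+1}$, depending only on $q$ and $\theta$, such that
$$L_i^3\,(\log L_{i+1})^{4q}\le\theta^3L_{i+1}.\tag{3.7}$$

**Step 1: discarding exceptional tuples.** Each $S$ determines at most $4^{2q}$ ratios $\gamma(A)/\gamma(B)$, with $A,B\subset S$. By the pigeonhole principle, there is $i\le M$ such that, with $L=L_i$ and $K=L_{i+1}$, the following holds outside a set of $\mathfrak m$-measure at most $C\theta$.

(a) No ratio $\gamma(A)/\gamma(B)$, with $A,B\subset S$, lies in $(L,K]$.

Outside another set of measure at most $C\theta$, we also have:

(b) $\gamma(A\cup B)\,\gamma(A\cap B)\ge\gamma(A)\gamma(B)/L$ for all $A,B\subset S$.

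To see this, fix the coordinates forming $A$ and $B$. Integrating out the other coordinates bounds the mass where (b) fails by
$$L^{-2}\int\frac{\gamma(A)^2\gamma(B)^2}{\gamma(A\cap B)^2}\,d\mu^{|A\cup B|}\le L^{-2}\int\gamma(A\cap B)^2\,d\mu^{|A\cap B|}\le CL^{-2}.$$

For $x\in S$, define the family of near-maximizers
$$\mathcal M_x(S)=\{A:\ x\in A\subset S,\ \gamma(B)\le L\gamma(A)\text{ whenever }x\in B\subset S\}.$$
Apply Lemma 3.3 to each kernel, with $k=2q-1$ and $m=q-1$. Outside a set of measure at most $CL\,a_{q-1}\log^{2q-2}(e/a_{q-1})=o(1)$, we obtain:

(c) For every $x\in S$, every member of $\mathcal M_x(S)$ has at least $q$ points.

Call $S$ *good* if it satisfies (a)–(c).

**Step 2: the core.** For a nonempty set $A$ of at most $2q-1$ points, put
$$\mathcal M(A)=\{B:\ \emptyset\ne B\subset A,\ \gamma(B')\le L\gamma(B)\text{ whenever }\emptyset\ne B'\subset A\},$$
and let $c(A)$ be the intersection of the members of $\mathcal M(A)$. We claim that, for good $S$,
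$$c(S)\ne\emptyset,\qquad c(A)=c(S)\quad\text{for all }x\in S,\ A\in\mathcal M_x(S).\tag{3.8}$$

Let $A\in\mathcal M_x(S)$ and $B\in\mathcal M(S)$. Since $B\in\mathcal M_y(S)$ for every $y\in B$, property (c) gives $|A|,|B|\ge q$. As $|S|<2q$, the set $A\cap B$ is nonempty.

Since $\gamma(A\cup B)\le L\gamma(A)$, property (b) gives $\gamma(A\cap B)\ge\gamma(B)/L^2$. Hence $\gamma(B')\le L^3\gamma(A\cap B)$ for every nonempty $B'\subset S$. Because $K\ge L^3$, property (a) improves $L^3$ to $L$. Thus $A\cap B\in\mathcal M(S)$.

It follows that $\mathcal M(S)$ is closed under intersection, so $c(S)\in\mathcal M(S)$. Taking $B=c(S)$ shows that $c(S)\subset A$.

If $B\in\mathcal M(A)$, then $\gamma(c(S))\le L\gamma(B)$. Hence $\gamma(B')\le L^2\gamma(B)$ for every nonempty $B'\subset S$, and (a) gives $B\in\mathcal M(S)$. So $\mathcal M(A)$ consists exactly of the members of $\mathcal M(S)$ contained in $A$. This proves (3.8).

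**Step 3: splitting $Y$.** The image under $c$ of the restriction of $\mathfrak m$ to good sets has no atoms. We can therefore choose a measurable colouring $\chi$ of the finite subsets of $Z$ with $M$ colours, each of mass at most $1/M$.

Let $Y^{(i)}$ be obtained from $Y$ by restricting the kernels to the good sets $S$ with $\chi(c(S))=i$. Then
$$\operatorname{Var}Y^{(i)}\le\frac1M,\qquad\Big\|Y-\sum_iY^{(i)}\Big\|^2\le C\theta+o(1).\tag{3.9}$$

**Step 4: the parts have nearly disjoint gradients.** For $x\in Z$, let $\mathcal R_{x,i}$ consist of the $(K/L)$-records $T$ of $\gamma_x$ such that $\chi(c(T\cup\{x\}))=i$. For fixed $x$, these families are disjoint.

Let $S\ni x$ be good, with $\chi(c(S))=i$, and choose an inclusion-minimal $A\in\mathcal M_x(S)$. If $x\in B\subsetneq A$, then $B\notin\mathcal M_x(S)$. By (a), some $B'\subset S$ containing $x$ satisfies
$$K\gamma(B)<\gamma(B')\le L\gamma(A).$$
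Together with (3.8), this shows that $A\setminus\{x\}\in\mathcal R_{x,i}$.

Proposition 3.2 therefore applies to each chaos of $D_xY^{(i)}$, with the family $\mathcal R_{x,i}$. Taking $p$ to be the least even integer above $\log K$, we get
$$|D_xY^{(i)}|\le CL(\log K)^{2q}\,(U_{x,i}+R_{x,i}),$$
where
$$U_{x,i}=\sum_jI_j(\gamma_x\mathbf 1_{\mathcal R_{x,i}}),\qquad\|U_{x,i}\|\le C\gamma(x),\qquad\|R_{x,i}\|\le C\gamma(x)L/K .$$
For $i\ne i'$, disjointness gives $E[P_tU_{x,i}\cdot U_{x,i'}]=0$. Since $P_t$ preserves positivity, (3.7) yields
$$\int E\big[P_t|D_xY^{(i)}|\cdot|D_xY^{(i')}|\big]\,\mu(dx)\le\frac{CL^3(\log K)^{4q}}K\le C\theta^3.\tag{3.10}$$

**Step 5: conclusion.** Put $\phi_i(u)=E\,e^{iuY^{(i)}}$. Apply (2.3) to the pairs $\exp(iuY^{(j)})$ and $\exp(iu\sum_{j'>j}Y^{(j')})$, for $j=1,\dots,M-1$. By (3.10),
$$\Big|E\exp\Big(iu\sum_jY^{(j)}\Big)-\prod_j\phi_j(u)\Big|\le Cu^2M^2\theta^3\le Cu^2\theta .$$
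Also $|\phi_j(u)-1|\le u^2/(2M)$, so
$$\Big|\prod_j\phi_j(u)-\exp\sum_j(\phi_j(u)-1)\Big|\le\sum_j|\phi_j(u)-1|^2\le u^4\theta .$$
The last exponential is a compound Poisson characteristic function.

Use (3.9), let $n\to\infty$, and then let $\theta\to0$. A diagonal argument shows that every limit law of $Y_n$ is a weak limit of compound Poisson laws. It is therefore infinitely divisible. ∎

### 3.5 Conditions for asymptotic Gaussianity

By Kolmogorov's representation [4, Section 28], a centred infinitely divisible law with finite variance has characteristic function
$$\exp\int\frac{e^{iut}-1-iut}{t^2}\,\Lambda(dt),\tag{3.11}$$
for a unique finite measure $\Lambda$. The total mass of $\Lambda$ is the variance. The standard Gaussian variable $N$ corresponds to $\Lambda=\delta_0$.

**Theorem 3.8.** *Let $F_n$ be monotone and centred, with variance one. Assume that $\sum_{m=q}^{2q-1}\|J_mF_n\|^2\to1$ for some $q\geq1$.*

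1. *One has $d_W(F_n,N)\to0$ if and only if $|E\,e^{iF_n}|\to e^{-1/2}$.*
2. *If $(F_n^4)$ is uniformly integrable, this is also equivalent to $EF_n^4\to3$.*
3. *Assume that $\|J_qF_n\|\to1$. Let $f^{(n)}$ be the $q$th kernel of $F_n$, and put*
$$\Lambda_n(B)=\frac1{q!}\int_{\{f^{(n)}\in B\}}(f^{(n)})^2\,d\mu^q .$$
*Then $F_n$ converges in law if and only if $\Lambda_n$ converges vaguely to some $\Lambda$, and the limit is then given by (3.11). In particular, $F_n\to N$ if and only if $\Lambda_n(\{|t|>\theta\})\to0$ for every $\theta>0$. If the $F_n$ are increasing, $\Lambda$ is carried by $[0,\infty)$.*

*Proof.* Second moments are bounded, so the sequence is tight, and convergence in law is equivalent to convergence in $d_W$. By Theorem 3.7, every limit has the form (3.11), with $\Lambda(\mathbb R)\le1$.

For such a limit, the modulus of the characteristic function at $u=1$ is
$$\exp\Big(-\int\frac{1-\cos t}{t^2}\,\Lambda(dt)\Big).$$
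This is at least $e^{-1/2}$, with equality only for $\Lambda=\delta_0$. Point 1 follows.

Under uniform integrability, $\Lambda(\mathbb R)=1$, and the fourth moment of the limit is $3+\int t^2\Lambda(dt)$. This proves Point 2.

For Point 3, Theorem 3.5(3) allows us to replace $F_n$ by $X(f^{(n)})$, whose canonical measure is $\Lambda_n$. The integrand in (3.11) is continuous in $t$ and vanishes at infinity. Vague compactness and the uniqueness of $\Lambda$ give the stated equivalence. For increasing $F_n$, Theorem 3.5(1) shows that $\Lambda_n((-\infty,0))\to0$; when $q=1$, the kernel is itself nonnegative. ∎

**Remark 3.9.** Theorems 3.5 and 3.7 apply to every monotone sequence that is not noise sensitive. They determine the type of limit of $F_n$ itself only when the indicated chaoses carry its variance, and they add nothing when the leading order is one. We do not claim uniformity in $q$.

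## 4 Random geometric graphs

### 4.1 Stationary statistics

Let $Z$ be the $d$-dimensional torus, let $\ell$ be its uniform probability measure, and take $\mu=\lambda\ell$. A symmetric set $\overline H\subset Z$ defines a stationary graph, in which $x,y\in\eta$ are joined when $x-y\in\overline H$. Its mean degree is $\lambda\ell(\overline H)$. This is the periodic version of the model in [12, Section 4.3].

**Theorem 4.1.** *Let $F_\lambda$ be increasing and translation invariant, with mean zero and variance one. Put $k_\lambda(u)=E[D^2_{0,u}F_\lambda]$, and assume that $\lambda(E[D_0F_\lambda])^2\to0$ as $\lambda\to\infty$.*

1. *The variable $F_\lambda$ is asymptotically independent of every family of linear statistics of $\eta$ with bounded variance.*
2. *There are symmetric sets $\overline H_\lambda\subset\{k_\lambda>0\}$ with $\lambda\ell(\overline H_\lambda)\to0$ such that the weighted edge counts*
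$$S_\lambda=\sum_{\{x,y\}\subset\eta:\ x-y\in\overline H_\lambda}k_\lambda(x-y)$$
*satisfy $\|J_2F_\lambda-(S_\lambda-ES_\lambda)\|\to0$.*
3. *If also $\limsup_\lambda\lambda E[(D_0F_\lambda)^2]\le2$, then $\|F_\lambda-(S_\lambda-ES_\lambda)\|\to0$. In this case, $F_\lambda\to N$ if and only if*
$$\lambda^2\int_{\{|k_\lambda|>\theta\}}k_\lambda^2\,d\ell\longrightarrow0\qquad\text{for every }\theta>0 .$$

*Proof.* By invariance, $a_1^2=\lambda(E[D_0F_\lambda])^2$ and $f_2(x,y)=k_\lambda(x-y)$. Point 1 follows from Theorem 3.4.

In the proof of Theorem 3.5, restrict the infimum to translation-invariant sets. The set $H'$ is then invariant, and the removal of wrong signs preserves invariance. This proves Point 2.

Finally, $\lambda E[(D_0F_\lambda)^2]=\sum_nn\|J_nF_\lambda\|^2$. Hence
$$\sum_{n\ge3}\|J_nF_\lambda\|^2\le\lambda E[(D_0F_\lambda)^2]-2+a_1^2\longrightarrow0,$$
and Theorem 3.8(3) applies. ∎

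### 4.2 Examples

**Example 4.2 (Edge counts).** Let $F$ count the edges of a geometric graph with an arbitrary symmetric connection set $H\subset Z^2$ of finite measure. Then $f_2=\mathbf 1_H$, and $f_1(x)$ is the expected degree of $x$.

Suppose that $\|f_1\|^2=o(EF)$, which means that the second chaos dominates. By Theorem 3.5, $(F-EF)/\sigma$ is at Wasserstein distance $o(1)$ from a centred Poisson variable of parameter $EF$, divided by $\sigma$. The limit is Gaussian exactly when $EF\to\infty$. This recovers the sparse Gaussian–Poisson alternative of [12], without stationarity.

Now let all expected degrees equal $2\varepsilon\le1$. Then $a_1\asymp\sigma\sqrt\varepsilon$, while an $\varepsilon$-sparse set covers at most half of $H$. The bound in Theorem 3.5(1) is therefore attained, up to its logarithmic factor.

**Example 4.3 (Order $2q$ cannot be included).** Take disjoint sets $Z_{i,l}$, for $i\le M$ and $l\le q$, each of measure $\tau=M^{-1/q}$. Put
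$$\xi_i=\prod_{l\le q}\eta(Z_{i,l}),\qquad F_M=\sum_{i<j}\xi_i\xi_j .$$
The functional $F_M$ is increasing. Each $\xi_i$ has mean $1/M$, and its chaoses of order less than $q$ have variance $O(\tau^{q+1})$. Hence $F_M$ has bounded variance, of which only $O(\tau)$ lies outside the orders $q$ and $2q$.

As $M\to\infty$, the variable $F_M$ converges in law to $\Pi(\Pi-1)/2$, where $\Pi$ is Poisson with mean one. This law on the nonnegative integers charges $0$ and $1$ but not $2$, so it is not infinitely divisible. The range of orders in Theorem 3.7 is thus optimal for every $q$.

**Example 4.4 (Nonnegative kernels do not suffice).** Let $q\ge2$ and $\mu(B)\to\infty$. After normalization, $I_q(\mathbf 1_{B^q})$ has rank at least $q$ and a nonnegative kernel. It is asymptotically the $q$th Hermite polynomial of the standardized count $\eta(B)$. It is therefore not asymptotically independent of the first chaos, and its limit is not Gaussian, although $X(f_q)$ is asymptotically Gaussian. Monotonicity cannot be replaced by the sign condition of [12] in Theorems 3.4 and 3.5.
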